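\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\Ps}{\mathcal P_{\mathrm s}}
\newcommand{\M}{\mathcal M}
\newcommand{\Me}{\mathcal M_{\mathrm{edge}}}
\newcommand{\Cn}{\mathcal C_n}
\newcommand{\OO}{\mathcal O}
\newcommand{\cref}{c_{\mathrm{ref}}}
\newcommand{\hmax}{h_{\max}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Traps and conditional limits on random regular graphs]{Traps, frozen states and conditional limits under atypical consensus on random regular graphs}
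\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the vertices of a random $\kappa$-regular graph i.i.d.\ marks with law $\nu$ on a set of $q$ spins, and condition the sum of a symmetric potential $h$ over the edges to be atypical. We describe the local limits for all $\kappa$, $\nu$ and $h$ and at every attainable level. Each is either a translation-invariant splitting Gibbs measure with full support and finite inverse temperature, or a frozen state on a set of spins that we call a trap. Traps are defined by explicit linear inequalities in $h$, and occur at no more than $q$ levels. This removes the restriction on the level in a theorem of Chen, Lee, Ramanan and Yasodharan, and shows that under that restriction the degenerate limits allowed by their theorem never occur. We disprove their conjecture that uniform marks always give non-degenerate limits, for all $q\ge3$ and $\kappa\ge3$. In fact, non-degeneracy holds for all $h$ exactly when $\kappa=2$ or $\nu$ is uniform on two spins, and it holds for all $\nu$ exactly when $h$ has no trap below its top level. We also show that the limit is unique for almost every $\nu$, and identify it for the Potts potential, where uniform marks give exactly one phase transition, of first order when $q\ge3$.
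\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and discussion of results}

The Gibbs conditioning principle describes how a rare event takes place. If i.i.d.\ variables on a finite set are conditioned on an atypical empirical mean, their empirical measure converges to the law of least relative entropy with that mean \cite[Section 7.3]{DZ}. Since relative entropy is strictly convex, this law is unique. It is an exponential tilt of the original law, so no value of the variables is lost unless the mean is extreme.

Chen, Lee, Ramanan and Yasodharan \cite{CLRY} recently studied the corresponding problem for pair statistics. Let $G_n$ be a uniformly random $\kappa$-regular graph on $n$ vertices. Give its vertices i.i.d.\ marks $X_v$ with law $\nu$ on a set $\X$ of $q$ spins, and let $h:\X^2\to\R$ be symmetric. The question is the following.
\begin{quote}
What does the marked graph look like locally, given that its $h$-consensus $\frac1n\sum_v\sum_{u\sim v}h(X_u,X_v)$ is at least an atypically large value $c$?
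\end{quote}
Using the large deviation principle of \cite{RY}, which builds on \cite{BC}, they reduced this question to a non-convex optimization problem over measures on $\X^2$. They solved that problem for $\X=\{1,-1\}$ and $h(x,y)=xy$. For general spins, and assuming that $c/\kappa$ is not a value of $h$, they proved that the conditional limits are translation-invariant splitting (TIS) Gibbs measures whose state space is some subset of $\X$ \cite[Section 2.3.2]{CLRY}. A limit is called degenerate when this subset is proper. They gave a degenerate example with non-uniform $\nu$, and proved that there is none for two equally likely spins. They then conjectured that there is none for any uniform $\nu$, and asked for which $\nu$ and $h$ the limits are always non-degenerate \cite[Sections 2.3.2--2.3.3]{CLRY}.

Our first result, Theorem \ref{thm:main}, covers every attainable $c$ and conditions on the event itself, without the auxiliary shift of $c$ used in \cite{CLRY}. It shows that a conditional limit is of one of two kinds. Either it is a TIS Gibbs measure on all of $\X$ at a finite inverse temperature, or it is \emph{frozen}, meaning that $h$ equals $c/\kappa$ on every edge. The second kind is possible only if $c/\kappa$ is the maximum of a row of $h$. Thus, at all the levels treated in \cite{CLRY}, the limits are non-degenerate for every $\nu$, and degeneracy belongs entirely to the levels excluded there. The theorem also shows that for almost every $\nu$ there is a single limit.

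The next two results concern the conjecture and the question. Theorem \ref{thm:nu} determines the mark distributions that give non-degenerate limits for all potentials. For $\kappa\ge3$ there is only one, the uniform law on two spins. In particular the conjecture is false whenever $q,\kappa\ge3$, and it fails on an open set of potentials. Theorem \ref{thm:h} determines the potentials that give non-degenerate limits for all mark distributions, through a finite list of linear inequalities.

Finally, Theorem \ref{thm:potts} extends the two-spin analysis of \cite{CLRY} to the Potts potential $h(x,y)=\one_{\{x=y\}}$ with any $q$ and $\nu$. For uniform $\nu$ and $q\ge3$, the symmetry breaks at a single level, where the inverse temperature jumps downward and the rate function has a concave corner. Non-concavity of the microcanonical entropy was found for $q=3$ by Barr\'e and Gon\c{c}alves \cite{BG}, using the cavity method and simulations; see \cite{CET} for the complete graph. The local limits of the Potts model at a fixed temperature, which is a different problem, are studied in \cite{BDS,DuZ}.

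Several of our tools are borrowed. The optimization problem is that of \cite{CLRY}, and its objective is, up to sign, the Bethe functional of \cite{DMS,DMSS}. The expansion of this functional at the boundary and the description of its critical points (Lemmas \ref{lem:boundary} and \ref{lem:cavity}) come from those papers. The stability computation in Section \ref{sec:potts} is of the kind used for the unconstrained Potts problem in \cite{DMSS,GSVY}. What we add is an exact comparison between the boundary expansion and the constraint, which leads to traps, together with a global lower bound (Lemma \ref{lem:trap}) showing that every trap does capture the system for suitable $\nu$.

Two things are not determined here. For one specified pair $(\nu,h)$ with a trap, deciding whether the frozen state wins remains a finite-dimensional minimization, for which we give no closed form. Also, when several minimizers are unrelated by symmetry, we do not compute their weights. Example \ref{ex:oscillate} shows that such weights need not exist.

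\subsection{Outline}
Section \ref{sec:results} states the results. Section \ref{sec:reduction} passes from conditional limits to the optimization problem, and Section \ref{sec:minimizers} characterizes its minimizers. Section \ref{sec:degeneracy} proves the criteria for non-degeneracy, and Section \ref{sec:potts} treats the Potts potential. The appendices contain two technical proofs and the justification of an example.

\subsection{Common notation}
Let $\Ps$ be the set of symmetric probability measures on $\X^2$. For $\pi\in\Ps$ we write $\pi^o$ for its marginal and $\ip f\pi$ for the integral of $f$. For $e=(x,y)$, let $\bar\delta_e=\frac12(\delta_{(x,y)}+\delta_{(y,x)})$. Entropy, binary entropy and relative entropy are denoted by $H(\cdot)$, $H_2(\cdot)$ and $H(\cdot\|\cdot)$, and $\varphi(t)=-t\log t$. For $S\subseteq\X$, a \emph{cross pair} is a pair with exactly one coordinate in $S$.

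Let $\mathcal P$ be the space of probability measures on connected rooted $\kappa$-regular graphs with marks in $\X$, with the topology of local weak convergence. It is compact, and we fix a metric on it. The \emph{consensus} of $\rho\in\mathcal P$ is $\mathbb E_\rho\sum_{v\sim o}h(X_o,X_v)$, where $o$ is the root.

\section{Main results}\label{sec:results}

Throughout, $\kappa\ge2$, $q=|\X|\ge2$, $\nu$ has full support, and $h$ is symmetric and non-constant, with maximum $\hmax$.

\subsection{Random graph model}
Let $n>\kappa$ with $\kappa n$ even. Let $U_n\in\mathcal P$ be the empirical measure of the marked components of $G_n$, rooted at each of the $n$ vertices. Let $\Pi_n\in\Ps$ be the empirical measure of $(X_u,X_v)$ over the $\kappa n$ directed edges. The typical consensus is $\cref=\kappa\ip h{\nu\otimes\nu}$. For $c\in(\cref,\kappa\hmax]$ we condition on
\[
\Cn(c)=\{\kappa\ip h{\Pi_n}\ge c\}.
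\]
Lower deviations are obtained by replacing $h$ with $-h$. Limits are taken along those $n$ for which the conditioning event is nonempty. These include all large even $n$, and all large $n$ with $\kappa n$ even if $c<\kappa\hmax$.

For $\pi\in\Ps$, let $\rho^\pi\in\mathcal P$ be the Markov chain on the $\kappa$-regular tree with root law $\pi^o$ and transition probabilities $\pi(x,y)/\pi^o(x)$. The map $\pi\mapsto\rho^\pi$ is continuous. Following \cite{CLRY}, set
\begin{equation}\label{eq:J}
J(\pi)=H(\pi^o\|\nu)+\frac\kappa2H(\pi\|\pi^o\otimes\pi^o)=(\kappa-1)H(\pi^o)-\frac\kappa2H(\pi)-\ip{\log\nu}{\pi^o}.
\end{equation}
Call $\pi$ \emph{feasible} if $\kappa\ip h\pi\ge c$. Let $R(c)$ be the minimum of $J$ over feasible $\pi$, let $\Me(c)$ be the set of minimizers, and put $\M(c)=\{\rho^\pi:\pi\in\Me(c)\}$.

\subsection{Conditional limits for general spin systems}
We use the usual description of TIS Gibbs measures by boundary laws \cite{Zac}, allowing hard constraints.

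\begin{definition}[TIS Gibbs measures]
Let $S\subseteq\X$ be nonempty and let $\psi:S^2\to[0,\infty)$ be symmetric. A \emph{boundary law} is a positive probability vector $\ell$ on $S$ such that
\begin{equation}\label{eq:BP}
\ell(x)\propto\nu(x)\Big(\sum_{y\in S}\psi(x,y)\ell(y)\Big)^{\kappa-1},\qquad x\in S.
\end{equation}
The associated \emph{TIS Gibbs measure} is $\rho^\pi$, where $\pi(x,y)\propto\ell(x)\psi(x,y)\ell(y)$ on $S^2$. It is \emph{non-degenerate with inverse temperature $\beta\in\R$} if $S=\X$ and $\psi=e^{\beta h}$.
\end{definition}

\begin{definition}[Traps and frozen states]
For nonempty $S\subseteq\X$, let $a_S=\max_{S\times S}h$ and $E_S=\{e\in S^2:h(e)=a_S\}$. We call $S$ a \emph{trap of level $\kappa a_S$} if
\begin{align}
h(e)<a_S\ \text{ and }\ (\kappa-2)(a_S-h(e))&\ge\hmax-a_S&&\text{for every cross pair }e,\tag{T1}\\
(\kappa-2)(a_S-h(e))&\ge\kappa(\hmax-a_S)&&\text{for every }e\in S^2\setminus E_S.\tag{T2}
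\end{align}
A \emph{frozen state on $S$} is a TIS Gibbs measure with state space $S$ and $\psi=\one_{E_S}$.
\end{definition}

A trap of level below $\kappa\hmax$ is a proper subset of $\X$, so its frozen states are degenerate.

\begin{theorem}[Conditional limits at every level]\label{thm:main}
Let $c\in(\cref,\kappa\hmax]$.
\begin{enumerate}
\item We have $\frac1n\log\PP(\Cn(c))\to-R(c)$. For every open $\OO\supset\M(c)$ there are $\gamma,\delta_0>0$ such that
\[
\limsup_{n\to\infty}\frac1n\log\PP\big(U_n\notin\OO\mid\Cn(c')\big)\le-\gamma
\]
for $c'=c$, and more generally for all $c'\in(\cref,\kappa\hmax]$ with $|c'-c|\le\delta_0$.
\item Every element of $\M(c)$ has consensus $c$, and is either
\begin{enumerate}
\item a non-degenerate TIS Gibbs measure with $\beta\in(0,\infty)$, or
\item a frozen state on a trap of level $c$.
\end{enumerate}
Only \textup{(a)} occurs unless $c=\kappa\max_yh(x,y)$ for some $x\in\X$.
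\item For all but finitely many $c$, all elements of $\M(c)$ are of type \textup{(a)} with $\beta=2R'(c)$.
\item Fix $h$ and $c$. For Lebesgue-almost every $\nu$ with $\cref<c$, the set $\M(c)$ is a single point, to which $U_n$ converges in probability given $\Cn(c)$.
\end{enumerate}
\end{theorem}

For instance, if every row of $h$ attains $\hmax$, then the limits are non-degenerate for all $\nu$ and all $c<\kappa\hmax$. The next example, justified in Appendix \ref{app:example}, shows that the exceptional set in (4) cannot be removed, even if mixtures are allowed as limits.

\begin{example}[The conditional law need not converge]\label{ex:oscillate}
Let $\kappa=c=4$, $\X=\mathbb Z/3\mathbb Z$, $\nu=(\frac15,\frac25,\frac25)$ and $h(x,y)=\one_{\{x+y=0\}}$. Given $\Cn(c)$, all marks equal $0$ with probability tending to one along odd $n$. Along even $n$, the probability that no mark equals $0$ stays bounded away from zero.
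\end{example}

\subsection{Non-degeneracy of conditional limits}

\begin{theorem}[Mark distributions that exclude degeneracy]\label{thm:nu}
Fix $\kappa$ and $\nu$. The following are equivalent.
\begin{enumerate}
\item[(i)] For all $h$ and all $c\in(\cref,\kappa\hmax)$, every element of $\M(c)$ is non-degenerate.
\item[(ii)] Either $\kappa=2$, or $q=2$ and $\nu$ is uniform.
\end{enumerate}
If \textup{(ii)} fails, there are $h$, $c\in(\cref,\kappa\hmax)$ and $S\subsetneq\X$ such that, given $\Cn(c)$, $U_n$ converges to the tree with i.i.d.\ marks of law $\nu(\cdot\mid S)$.

Moreover, let $\kappa,q\ge3$ and let $\nu$ be uniform on $\{1,\dots,q\}$. There is a nonempty open set of potentials for which $c=\kappa h(1,1)$ lies in $(\cref,\kappa\hmax)$ and the conditional limit has all marks equal to $1$.
\end{theorem}

The case of two equally likely spins was proved in \cite{CLRY}. The conjecture made there fails already in the following small case; see also Remark \ref{rem:delta}.

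\begin{example}[A counterexample with three spins]\label{ex:three}
Let $\kappa=3$, let $\nu$ be uniform on $\{1,2,3\}$, and let
\[
h=\begin{pmatrix}0&0&-10\\0&0&-10\\-10&-10&1\end{pmatrix}.
\]
Here $\cref=-13$ and $\kappa\hmax=3$. Given $\Cn(0)$, the limiting marks are i.i.d.\ and uniform on $\{1,2\}$.
\end{example}

\begin{theorem}[Potentials that exclude degeneracy]\label{thm:h}
Fix $\kappa$, $h$ and $c<\kappa\hmax$. The elements of $\M(c)$ are non-degenerate for every $\nu$ with $\cref<c$ if and only if there is no trap of level $c$. More precisely, there is $\varepsilon_0=\varepsilon_0(\kappa,q)>0$ such that if $S$ is a trap of level $c$ and
\begin{equation}\label{eq:small}
\nu(S^c)<\varepsilon_0\min_{x\in S}\nu(x)^{\kappa-1},
\end{equation}
then $\cref<c$ and every element of $\M(c)$ is a frozen state with marks in $S$.
\end{theorem}

\subsection{Phase transitions for the Potts potential}
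Let $\kappa\ge3$, $\X=\{1,\dots,q\}$ and $h(x,y)=\one_{\{x=y\}}$. Label the spins so that $\nu(1)=\max\nu$, and let $\Gamma$ be the group of permutations of $\X$ preserving $\nu$. Put
\[
d=\kappa-1,\qquad f(u)=\frac u{(1+u)^d},\qquad u_c=\frac1{d-1}.
\]
The function $f$ increases on $(0,u_c]$ and decreases on $[u_c,\infty)$. For $s>0$, let $u_1=s$, and for $x\ne1$ let $u_x\in(0,u_c]$ solve $f(u_x)=f(s)\nu(x)/\nu(1)$. Define
\begin{equation}\label{eq:curve}
\theta=\sum_xu_x,\qquad\pi_s(x,y)\propto u_xu_y\big(1+\theta\one_{\{x=y\}}\big).
\end{equation}
Then $\rho^{\pi_s}$ is a TIS Potts measure with $e^\beta=1+\theta$ and boundary law $u/\theta$. When $\nu$ is uniform, the \emph{free} Potts measure is the one with uniform boundary law, and the measures with $s>u_c$ and their permutations are called \emph{ordered}.

\begin{theorem}[Conditional limits for the Potts potential]\label{thm:potts}
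\leavevmode
\begin{enumerate}
\item Let $c\in[0,\cref)$. Given that the consensus is at most $c$, $U_n$ converges to the unique TIS Potts measure on $\X$ with $\beta\in[-\infty,0)$ and consensus $c$. Here $\beta=-\infty$ means $\psi=1-h$.
\item Let $c\in(\cref,\kappa)$. Every element of $\Me(c)$ is the image of some $\pi_s$ under $\Gamma$. For all but finitely many $c$, $\M(c)$ is a single $\Gamma$-orbit, and the conditional law of $U_n$ converges to the uniform law on it. For $c=\kappa$ the same holds with the orbit of the constant configuration $1$.
\item Let $\nu$ be uniform and $q\ge3$. There is $c_*\in(\kappa/q,\kappa)$ with the following properties. For $\kappa/q<c<c_*$, $\M(c)$ consists of the free measure with $e^\beta=(q-1)c/(\kappa-c)$. For $c_*<c<\kappa$, it is an orbit of $q$ ordered measures. For $c=c_*$, it consists of the free measure and $q$ ordered measures. Moreover $R'(c_*-)>R'(c_*+)$, so $R$ is not convex.
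\end{enumerate}
\end{theorem}

The value $c_*$ is specified by one scalar equation in Section \ref{sec:uniform}. For $q=2$, by contrast, the transition is continuous \cite{CLRY}.

\section{From conditional limits to an optimization problem}\label{sec:reduction}

In this section we prove Theorem \ref{thm:main}(1). We count directly, because at $c=\kappa\hmax$ the feasible set has empty interior and a large deviation lower bound gives no information.

Let $\Pt$ be the law of the pairing model, a uniform perfect matching of $\kappa n$ half-edges, with i.i.d.\ marks on the vertices. Then $\PP$ is $\Pt$ conditioned on the graph being simple, an event whose probability is bounded away from zero \cite{Bol}. Call $\pi$ \emph{admissible} if $\Pt(\Pi_n=\pi)>0$. There are at most $(\kappa n+1)^{q^2}$ admissible measures. Let $D_r(\rho,\rho')=\sum_t|\rho(t)-\rho'(t)|$, where $t$ ranges over marked $\kappa$-regular trees of depth $r$, and $\rho(t)$ is the probability that the $r$-ball around the root is $t$. The following standard estimates are proved in Appendix \ref{app:pairing}.

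\begin{lemma}[The pairing model with given edge counts]\label{lem:pairing}
Uniformly over admissible $\pi$:
\begin{enumerate}
\item $\Pt(\Pi_n=\pi)=\exp(-nJ(\pi)+O(\log n))$;
\item for all $r,\varepsilon>0$ there is $\gamma>0$ such that $\Pt(D_r(U_n,\rho^\pi)>\varepsilon\mid\Pi_n=\pi)\le e^{-\gamma n}$ for large $n$;
\item $\Pt(\textup{simple}\mid\Pi_n=\pi)$ is bounded away from zero, provided that the nonzero entries of $\kappa n\pi$ exceed a constant depending on $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The function $R$ is nondecreasing, and it is lower semicontinuous by compactness. Mixing a minimizer with a small multiple of $\bar\delta_e$, where $h(e)=\hmax$, shows that it is right-continuous. Hence $R$ is continuous.

\emph{Lower bound.} Let $E_0=\X^2$ if $c<\kappa\hmax$, and $E_0=\{h=\hmax\}$ otherwise. By mixing, for each $\eta>0$ we can find a feasible $\pi$ with support $E_0$ and $J(\pi)\le R(c)+\eta$, whose consensus exceeds $c$ in the first case. It suffices to find admissible $\pi_n\to\pi$ with support $E_0$. Indeed, these are eventually feasible, so parts (1) and (3) of Lemma \ref{lem:pairing} give $\PP(\Cn(c))\ge e^{-n(R(c)+\eta+o(1))}$.

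Two vertices marked $x,y$ and joined by $\kappa$ parallel edges have edge measure $\bar\delta_{(x,y)}$. For even $n$, disjoint unions of such blocks provide $\pi_n$. If $n$ is odd, then $\kappa$ is even, and $E_0$ contains a closed walk of odd length. This is clear when $E_0=\X^2$. Otherwise it follows from $\Cn(c)\neq\emptyset$, since a regular graph of odd order is not bipartite. We then add one block, namely a cycle marked along a shortest such walk with each edge repeated $\kappa/2$ times.

\emph{Upper bound.} Summing Lemma \ref{lem:pairing}(1) over feasible $\pi$ gives $\PP(\Cn(c))\le e^{-nR(c)+O(\log n)}$. Now fix $\OO$. By compactness and continuity of $\pi\mapsto\rho^\pi$, there are $r$, $\varepsilon$ and an open set $V\supset\Me(c)$ in $\Ps$ such that $\pi\in V$ and $D_r(\rho,\rho^\pi)\le\varepsilon$ imply $\rho\in\OO$. Again by compactness, there are $\gamma_1,\delta_0>0$ such that $J(\pi)\ge R(c)+2\gamma_1$ whenever $\pi\notin V$ and $\kappa\ip h\pi\ge c-\delta_0$. Decrease $\delta_0$ so that $R(c')\le R(c)+\gamma_1$ for $|c'-c|\le\delta_0$. Let $\gamma_2$ be given by Lemma \ref{lem:pairing}(2). Summing separately over $\pi\notin V$ and $\pi\in V$, we obtain
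\[
\PP(U_n\notin\OO,\ \Cn(c'))\le n^{O(1)}e^{-nR(c')}\big(e^{-n\gamma_1}+e^{-n\gamma_2}\big).
\]
Dividing by the lower bound at $c'$ completes the proof.
\end{proof}

\section{Characterization of minimizers}\label{sec:minimizers}

\subsection{Boundary points and critical points}
For $\beta\in\R$, let $L_\beta(\pi)=J(\pi)-\frac{\kappa\beta}2\ip h\pi$. The next two lemmas are versions of facts from \cite{DMS,DMSS} that are also used in \cite[Section 4]{CLRY}.

\begin{lemma}[Expansion at the boundary]\label{lem:boundary}
Let $\pi,\xi\in\Ps$, $E=\supp\pi$ and $S=\supp\pi^o$. Define $w$ to be $0$ on $E$, $-\kappa$ on $S^2\setminus E$, $-1$ on cross pairs, and $\kappa-2$ on $S^c\times S^c$. Then, as $\varepsilon\downarrow0$,
\[
J((1-\varepsilon)\pi+\varepsilon\xi)-J(\pi)=\tfrac12\ip w\xi\,\varepsilon\log(1/\varepsilon)+O(\varepsilon).
\]
In particular, every local minimizer of $L_\beta$ on $\Ps$ has full support.
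\end{lemma}

\begin{proof}
In \eqref{eq:J}, only the entries that vanish at $\varepsilon=0$ contribute more than $O(\varepsilon)$. The coefficient of $\varepsilon\log(1/\varepsilon)$ is therefore $(\kappa-1)\xi^o(S^c)-\frac\kappa2\xi(E^c)$. This equals $\frac12\ip w\xi$, because $\xi^o(S^c)$ is $\xi(S^c\times S^c)$ plus half the mass of the cross pairs. If $E\ne\X^2$, then $w(e)<0$ for some $e$, and $\xi=\bar\delta_e$ gives the last assertion.
\end{proof}

\begin{lemma}[Critical points]\label{lem:cavity}
Let $\pi\in\Ps$, $E=\supp\pi$ and $S=\supp\pi^o$. Then $\pi$ is a critical point of $L_\beta$ among measures supported on $E$ if and only if $\rho^\pi$ is a TIS Gibbs measure on $S$ with $\psi=e^{\beta h}\one_E$.
\end{lemma}

\begin{proof}
Define a probability vector $\ell$ on $S$ by $\ell^\kappa\propto\nu(\pi^o)^{\kappa-1}$. The derivative of $L_\beta$ in a symmetric direction $\zeta$, supported on $E$ and of total mass zero, is
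\[
\frac\kappa2\sum_{(x,y)\in E}\zeta(x,y)\log\frac{\pi(x,y)}{\ell(x)\psi(x,y)\ell(y)}.
\]
So $\pi$ is critical if and only if $\pi(x,y)\propto\ell(x)\psi(x,y)\ell(y)$. For any positive $\ell$ and any $\pi$ of this product form, $\pi^o(x)\propto\ell(x)\sum_y\psi(x,y)\ell(y)$. The relation $\ell^\kappa\propto\nu(\pi^o)^{\kappa-1}$ is then equivalent to \eqref{eq:BP}, which proves both implications.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(2)}
Let $g=h-c/\kappa$, so that feasibility means $\ip g\pi\ge0$. Fix $\pi\in\Me(c)$, and let $E$, $S$, $w$ be as in Lemma \ref{lem:boundary}.

If $\ip g\pi>0$, then $\pi$ is a local minimizer of $L_0=J$ on $\Ps$. The two lemmas give $\pi=\nu\otimes\nu$, which is not feasible. Hence $\ip g\pi=0$.

\emph{Case 1: $E=\X^2$.} Since $h$ is non-constant, $\pi$ is a critical point of $L_\beta$ for some Lagrange multiplier $\beta$. Directions that increase $\ip h\pi$ are feasible, so $\beta\ge0$. Also $\beta\ne0$, as $\pi\ne\nu\otimes\nu$. Lemma \ref{lem:cavity} gives (a).

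\emph{Case 2: $E\ne\X^2$.} The feasible set is convex, so Lemma \ref{lem:boundary} yields
\begin{equation}\label{eq:LP}
\xi\in\Ps,\quad\ip g\xi\ge0\quad\Longrightarrow\quad\ip w\xi\ge0.
\end{equation}
Let $N=\{w<0\}$. This nonempty set consists of $S^2\setminus E$ and the cross pairs. Taking $\xi=\bar\delta_e$ in \eqref{eq:LP} shows that $g<0$ on $N$. For $e\in N$ and any $e'$ with $g(e')>0$, the measure $\xi\propto g(e')\bar\delta_e+|g(e)|\bar\delta_{e'}$ satisfies $\ip g\xi=0$. Therefore
\begin{equation}\label{eq:pair}
w(e')\,|g(e)|\ge|w(e)|\,g(e')>0.
\end{equation}
In particular $e'\in S^c\times S^c$. Thus $g\le0$ on $E$, and $\ip g\pi=0$ forces $g=0$ on $E$. It follows that $a_S=c/\kappa$ and $E=E_S$.

If $a_S<\hmax$, take $e'$ with $h(e')=\hmax$. Then \eqref{eq:pair} is exactly the pair of inequalities in (T1) and (T2). If $a_S=\hmax$, those inequalities hold trivially. So $S$ is a trap of level $c$. All measures supported on $E$ are feasible, so $\pi$ is a critical point of $L_0$ among them, and Lemma \ref{lem:cavity} gives (b). Finally, for $x\in S$, the function $g(x,\cdot)$ is nonpositive and vanishes somewhere. Hence $c=\kappa\max_yh(x,y)$. \qed

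\subsection{Proof of Theorem \ref{thm:main}(3) and (4)}
The function $R$ is definable in the real field with exponentiation, which is o-minimal by Wilkie's theorem \cite{Wil}. A definable function of one variable in an o-minimal expansion of the real field is differentiable outside a finite set \cite[Chapter 7]{vdD}. Suppose that $R$ is differentiable at $c$ and that $c/\kappa$ is not a row maximum of $h$. Let $\pi\in\Me(c)$ have inverse temperature $\beta$, and choose a symmetric $\zeta$ of mass zero with $\kappa\ip h\zeta=1$. For small $\delta$ of either sign,
\[
R(c+\delta)\le J(\pi+\delta\zeta)=R(c)+\beta\delta/2+o(\delta).
\]
Hence $\beta=2R'(c)$, which proves (3).

For (4) we adapt the familiar convexity argument for generic uniqueness of equilibrium states. For $b\in\R^\X$, let $\Phi(b)$ be the minimum over feasible $\pi$ of the last expression in \eqref{eq:J}, with $b$ in place of $\log\nu$. The function $\Phi$ is finite and concave, hence differentiable almost everywhere. Adding a constant to $b$ subtracts that constant from $\Phi$, so $\Phi$ is differentiable at $\log\nu$ for almost every $\nu$. For such $\nu$, every minimizer satisfies $\pi^o=-\nabla\Phi(\log\nu)$. The feasible measures with this marginal form a convex set on which $J$ is strictly convex. So the minimizer is unique, and (1) gives the convergence. \qed

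\section{Necessary and sufficient conditions for non-degeneracy}\label{sec:degeneracy}

\subsection{A global bound for traps}
Let $S$ be a trap of level $c<\kappa\hmax$. By (T1), this requires $\kappa\ge3$. Let $R_S$ be the minimum of $J$ over measures supported on $E_S$, all of which are feasible. For $\pi\in\Ps$, let $m$, $m_1$ and $m_2$ be the masses of $S^c\times S^c$, of the cross pairs, and of $S^2\setminus E_S$, respectively. Put
\[
\Lambda=(\kappa-2)m-m_1-\kappa m_2.
\]

\begin{lemma}[The cost of leaving a trap]\label{lem:trap}
Every feasible $\pi$ has $\Lambda\ge0$, and so is supported on $E_S$ if $m=0$. If $m>0$, then
\[
J(\pi)\ge R_S+\frac\Lambda2\log\frac1m+m\Big(\log\frac1{\nu(S^c)}-(\kappa-1)R_S-C\Big),
\]
where $C$ depends only on $\kappa$ and $q$.
\end{lemma}

\begin{proof}
By (T1) and (T2), $0\le\ip{h-a_S}\pi\le(\hmax-a_S)\Lambda/(\kappa-2)$. This proves the first assertion.

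Suppose $m>0$. Let $\omega=\pi\one_{E_S}$, with total mass $t$, and let $\sigma=\pi^o(S^c)=m+m_1/2$. Since $\Lambda\ge0$,
\[
1-t=m+m_1+m_2\le(\kappa-1)m,\qquad m\le\sigma\le\kappa m/2.
\]
Extend $J$ to sub-probability measures by the last expression in \eqref{eq:J}, with $H=\sum\varphi$. If $t>0$, then $J(\omega)=tJ(\omega/t)+(\frac\kappa2-1)\varphi(t)$. So in all cases
\[
J(\omega)\ge tR_S\ge R_S-(\kappa-1)mR_S.
\]
We now compare the terms of $J(\pi)$ with those of $J(\omega)$:
\begin{align*}
\sum_{x\in S}\big(\varphi(\pi^o(x))-\varphi(\omega^o(x))\big)&\ge-(1-t),\\
\sum_{x\notin S}\varphi(\pi^o(x))\ge\varphi(\sigma)&\ge\sigma\log\frac1m-\frac{\kappa m}2\log\frac\kappa2,\\
\sum_{e\notin E_S}\varphi(\pi(e))&\le(1-t)\log\frac1m+q^2m,\\
-\ip{\log\nu}{\pi^o-\omega^o}&\ge m\log\frac1{\nu(S^c)}.
\end{align*}
The first line uses $\varphi'\ge-1$ on $(0,1]$, the second uses subadditivity of $\varphi$, and the third uses $x\log(m/x)\le m$. In the resulting lower bound for $J(\pi)-J(\omega)$, the coefficient of $\log(1/m)$ is $(\kappa-1)\sigma-\frac\kappa2(1-t)=\Lambda/2$. The lemma follows.
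\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:h}]
If there is no trap of level $c$, Theorem \ref{thm:main}(2) applies. Conversely, let $S$ be such a trap. Evaluating $J$ at $\bar\delta_e$ with $e\in E_S$ gives $R_S\le-\log\min_S\nu+(\frac\kappa2-1)\log2$. So, for a suitable $\varepsilon_0(\kappa,q)$, condition \eqref{eq:small} makes the last bracket in Lemma \ref{lem:trap} positive. Every feasible $\pi$ with $m>0$ then has $J(\pi)>R_S$. In particular $\nu\otimes\nu$ is not feasible, that is, $\cref<c$. All minimizers are supported on $E_S$, and they are frozen by Theorem \ref{thm:main}(2). Clearly \eqref{eq:small} holds for some $\nu$ of full support.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nu}}
\emph{(ii) implies (i).} For $\kappa=2$ there is no trap below the top level. Let $\X=\{x,y\}$ with $\nu$ uniform, and suppose that $\delta_{(x,x)}\in\Me(c)$ with $c<\kappa\hmax$. By (T1), $h(y,y)=\hmax$. Then $\delta_{(y,y)}$ is feasible and has the same value $J=\log2$. It is thus a minimizer with consensus greater than $c$, contradicting Theorem \ref{thm:main}(2).

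\emph{Degenerate limits when (ii) fails.} In this case $\kappa\ge3$, and some spin $z$ has $p=\nu(z)<\frac12$. Let $S=\X\setminus\{z\}$ and $c=0$. Let $h$ be $0$ on $S^2$, $-L$ on cross pairs, and $1$ at $(z,z)$. Choose $L\ge1$ so large that $\alpha=1/(2L+1)$ satisfies
\begin{equation}\label{eq:alpha}
\kappa\alpha\le\frac\kappa2-1,\qquad\kappa\alpha\log\frac e{2\alpha}<\log\frac{1-p}p.
\end{equation}
Let $\pi$ be feasible, and put $s=\pi^o(z)$ and $t=\pi(\{z\}\times S)$. Feasibility says that $t\le\alpha s$. Let $(Y,Y')$ be the indicators that the two coordinates equal $z$ under $\pi$. Both relative entropies in \eqref{eq:J} decrease when the spins of $S$ are merged, so
\[
J(\pi)+\log(1-p)\ge s\log\frac{1-p}p+\Big(\frac\kappa2-1\Big)H_2(s)-\frac\kappa2H(Y'\mid Y).
\]
For $s>0$ we have $H_2(s)\ge s\log(1/s)$. Also, $Y\ne Y'$ has probability $2t$, so
\[
H(Y'\mid Y)\le H_2(2t)\le2\alpha s\log\frac e{2\alpha s}.
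\]
Consequently, by \eqref{eq:alpha},
\[
J(\pi)+\log(1-p)\ge s\Big[\log\frac{1-p}p-\kappa\alpha\log\frac e{2\alpha}+\Big(\frac\kappa2-1-\kappa\alpha\Big)\log\frac1s\Big]>0.
\]
For $s=0$, \eqref{eq:J} gives $J(\pi)\ge-\log(1-p)$, with equality only at $\nu(\cdot\mid S)^{\otimes2}$. This measure is feasible, so it is the unique minimizer. In particular $\nu\otimes\nu$ is not feasible, and $\cref<0<\kappa\hmax$. Theorem \ref{thm:main}(1) gives the convergence. In Example \ref{ex:three}, $\alpha=1/21$, and \eqref{eq:alpha} holds because $\frac17\log(21e/2)<0.48<\log2$.

\emph{An open set of counterexamples.} Let $\nu$ be uniform and $\kappa,q\ge3$. For $L\ge4$, consider the open set of potentials with $1<h(2,3)-h(1,1)<2$ and $h(e)-h(1,1)<-L$ for all $e\notin\{(1,1),(2,3),(3,2)\}$. Then $S=\{1\}$ is a trap of level $c=\kappa h(1,1)$, and $R_S=\log q$.

A feasible $\pi$ has $m_2=0$ and $m_1\le2m/L$, so $\Lambda\ge m/2$. By Lemma \ref{lem:trap} there is $m_0=m_0(\kappa,q)>0$ such that $J(\pi)>\log q$ whenever $0<m\le m_0$. Suppose that for arbitrarily large $L$, some potential in the set admitted a feasible $\pi$ with $m\ge m_0$ and $J(\pi)\le\log q$. Such a $\pi$ gives mass at most $2/L$ to the pairs other than $(1,1),(2,3),(3,2)$. A limit point would therefore be $(1-m)\delta_{(1,1)}+m\bar\delta_{(2,3)}$ with $m\ge m_0$. At this measure
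\[
J=\log q+\Big(\frac\kappa2-1\Big)\big(m\log2+H_2(m)\big)>\log q,
\]
a contradiction. So for large $L$ the unique minimizer is $\delta_{(1,1)}$, and again $\cref<c<\kappa\hmax$. \qed

\begin{remark}[Shifted levels]\label{rem:delta}
The conjecture in \cite{CLRY} is phrased with the level shifted by $\delta$, where $\delta\downarrow0$ after $n\to\infty$. The examples above refute that form too, for either sign of the shift. Let $\mathcal G$ be the set of non-degenerate TIS Gibbs measures with consensus $c$, and let $\mathcal K=\bigcup_{|c'-c|\le\delta_0}\M(c')$ with $\delta_0$ small. The set $\mathcal K$ is compact because $R$ is continuous, and in our examples it is disjoint from $\mathcal G$. Hence $\OO=\{\rho:\dist(\rho,\mathcal G)<\dist(\rho,\mathcal K)\}$ is an open set containing $\mathcal G$. For $0<|c'-c|\le\delta_0$, the elements of $\M(c')$ have consensus $c'\neq c$, so they lie in the disjoint open set where the inequality is reversed. Thus $\PP(U_n\in\OO\mid\Cn(c'))\to0$.
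\end{remark}

\section{Spin systems with the Potts potential}\label{sec:potts}

In this section we prove Theorem \ref{thm:potts}. With $\theta=e^\beta-1$, equation \eqref{eq:BP} reads
\begin{equation}\label{eq:pottsBP}
\ell(x)\big(1+\theta\ell(x)\big)^{-d}\propto\nu(x).
\end{equation}

\subsection{Lower deviations}
Apply Theorem \ref{thm:main} to $-h$, all of whose row maxima are $0$. For $c>0$ the minimizers are non-degenerate Potts measures with $\beta<0$. For $c=0$ the only trap of level $0$ is $\X$, which gives $\beta=-\infty$. For $\theta\in[-1,0)$, the left side of \eqref{eq:pottsBP} is strictly increasing in $\ell(x)\in(0,1)$. Hence at most one probability vector solves \eqref{eq:pottsBP}. This settles $c=0$.

For finite $\beta<0$, Lemmas \ref{lem:boundary} and \ref{lem:cavity} now show that $L_\beta$ has a unique critical point $\pi^\beta$ of full support, which is its unique global minimizer on $\Ps$. If $\pi^\beta$ and $\pi^{\beta'}$ have the same consensus, then comparing their values of $L_\beta$ and of $L_{\beta'}$ shows that $J(\pi^\beta)=J(\pi^{\beta'})$. Both therefore minimize $L_\beta$, and they coincide. This proves (1).

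\subsection{Upper deviations}
On measures supported on the diagonal, $J=(\frac\kappa2-1)H(\pi^o)-\ip{\log\nu}{\pi^o}$. This settles $c=\kappa$. Let $c\in(\cref,\kappa)$ and $\pi\in\Me(c)$. By Theorem \ref{thm:main}(2), $\rho^\pi$ is non-degenerate with $\theta>0$. Put $u_x=\theta\ell(x)$. Then $f(u_x)\propto\nu(x)$ and $\pi^o(x)\propto u_x(1+u_x)$.

If $\nu(x)>\nu(y)$, then $\pi^o(x)\ge\pi^o(y)$, since otherwise exchanging $x$ and $y$ would lower $J$ and preserve the consensus. So $u_x\ge u_y$, while $f(u_x)>f(u_y)$. This forces $u_y<u_c$. Hence only spins of maximal probability can have $u_x>u_c$.

Suppose that two spins $x\ne y$ both do. Then $\nu(x)=\nu(y)$ and $u_x=u_y=:u$. The function $\chi=\one_{\{x\}}-\one_{\{y\}}$ is an eigenfunction of the transition kernel of $\pi$, with eigenvalue $\lambda=u/(1+u)>1/d$. Let
\[
\pi^{\varepsilon}(z,z')=\pi(z,z')\big(1+\varepsilon(\chi(z)+\chi(z'))\big).
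\]
The perturbation is odd under the exchange of $x$ and $y$. So it preserves the total mass and the consensus, and $J(\pi^{\varepsilon})$ is even in $\varepsilon$. The marginal of $\pi^{\varepsilon}$ is $\pi^o(1+\varepsilon(1+\lambda)\chi)$. By \eqref{eq:J},
\[
\frac{\partial^2}{\partial\varepsilon^2}J(\pi^{\varepsilon})\Big|_{\varepsilon=0}=\big(\kappa(1+\lambda)-d(1+\lambda)^2\big)\ip{\chi^2}{\pi^o}=(1+\lambda)(1-d\lambda)\ip{\chi^2}{\pi^o}<0,
\]
which contradicts minimality. After a permutation in $\Gamma$, we therefore have $u_x\le u_c$ for all $x\ne1$, that is, $\pi=\pi_{u_1}$.

By Theorem \ref{thm:main}(3), for all but finitely many $c$ the minimizers share the same $\theta$. Suppose that $s<s'$ give vectors $u,u'$ with the same sum $\theta$. Every coordinate $x\ne1$ is a strictly increasing function of $f(s)$, so $u'_x<u_x$ for all $x\ne1$. Since also $u_x\le s$,
\[
\sum_x\big((u'_x)^2-u_x^2\big)=\sum_{x\ne1}(u'_x-u_x)(u'_x+u_x-s-s')>0.
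\]
The consensus of $\pi_s$ is $\kappa(1+\theta)\sum u_x^2\big/\big(\theta^2+\theta\sum u_x^2\big)$, which is strictly increasing in $\sum u_x^2$. So $\pi_s$ and $\pi_{s'}$ cannot both lie in $\Me(c)$, and $\M(c)$ is a single orbit. The conditional law of $U_n$ is $\Gamma$-invariant, so Theorem \ref{thm:main}(1) completes the proof of (2).

\subsection{Uniform mark distribution}\label{sec:uniform}
Let $\nu$ be uniform and $q\ge3$. For $s\le u_c$ the measure $\pi_s$ is free. For $s>u_c$ we have $u_2=\dots=u_q$, and we use the parameter $y=(1+u_1)/(1+u_2)\in(1,\infty)$. The equation $f(u_1)=f(u_2)$ gives
\[
u_2=\frac1{\sigma(y)},\qquad u_1=\frac{y^d}{\sigma(y)},\qquad e^{\beta(y)}=1+\frac{y^d+q-1}{\sigma(y)},\qquad\text{where }\sigma(y)=y+\dots+y^{d-1}.
\]
Write $\pi^{(y)}$ for the resulting measure and $a(y)=\ip h{\pi^{(y)}}$. By \eqref{eq:curve},
\begin{equation}\label{eq:K}
K(y):=\frac{(q-1)a(y)}{1-a(y)}=e^{\beta(y)}\,\frac{y^{2d}+q-1}{2y^d+q-2}=e^{\beta(y)}\Big(1+\frac{(y^d-1)^2}{2y^d+q-2}\Big).
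\end{equation}
The next lemma is proved in Appendix \ref{app:K}.

\begin{lemma}[Consensus along the ordered branch]\label{lem:K}
There is $y_0>1$ such that $K$, and hence $a$, is strictly decreasing on $[1,y_0]$ and strictly increasing on $[y_0,\infty)$.
\end{lemma}

The free measure with consensus $\kappa a$ has
\[
J=F(a):=\frac\kappa2\Big(a\log(qa)+(1-a)\log\frac{q(1-a)}{q-1}\Big),\qquad F'(a)=\frac\kappa2\log\frac{(q-1)a}{1-a}.
\]
Let $\Delta(y)=J(\pi^{(y)})-F(a(y))$. Since $\pi^{(y)}$ is a critical point of $L_{\beta(y)}$,
\[
\Delta'(y)=\frac\kappa2\big(\beta(y)-\log K(y)\big)a'(y).
\]
The factor in parentheses is negative by \eqref{eq:K}. So $\Delta$ is strictly increasing on $[1,y_0]$ and strictly decreasing afterwards. The measure $\pi^{(1)}$ is free, so $\Delta(1)=0$. As $y\to\infty$ we have $\pi^{(y)}\to\delta_{(1,1)}$, so $\Delta(y)\to(1-\frac\kappa2)\log q<0$. Hence $\Delta$ has a unique zero $y_*$ in $(1,\infty)$, and $y_*>y_0$. Define $c_*=\kappa a(y_*)$. It exceeds $\kappa/q$ because $K>1$.

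By (2), the only candidates at level $c$ are the free measure and the permutations of those $\pi^{(y)}$ with $\kappa a(y)=c$. The latter have a larger value of $J$ than the free measure if $y<y_*$, the same value if $y=y_*$, and a smaller value if $y>y_*$. Since $\kappa a$ increases from $c_*$ to $\kappa$ on $[y_*,\infty)$, the description of $\M(c)$ in (3) follows. Finally,
\[
2R'(c_*-)=\log K(y_*)>\beta(y_*)=2R'(c_*+).
\]
This completes the proof of Theorem \ref{thm:potts}. \qed

\appendix

\section{Proof of Lemma \ref{lem:pairing}}\label{app:pairing}

Write $n_x=n\pi^o(x)$ and $N_{xy}=\kappa n\pi(x,y)$, and order $\X$ arbitrarily.

(1) Choose the marks, then the mark of the partner of each half-edge, and then the matching. As in \cite[Section 2.1]{DMSS}, this gives
\[
\Pt(\Pi_n=\pi)=n!\prod_x\frac{\nu(x)^{n_x}(\kappa n_x)!}{n_x!\prod_yN_{xy}!}\cdot\frac{\prod_x(N_{xx}-1)!!\prod_{x<y}N_{xy}!}{(\kappa n-1)!!}.
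\]
Stirling's formula yields the claim.

(2) Condition on the marks and on $\Pi_n=\pi$. The allowed pairings form one orbit under permutations of the half-edges that preserve marks. So the pairing is the image of a fixed one under $q$ independent uniform permutations. A transposition alters at most two edges, and so changes $U_n(t)$ by $O(1/n)$. The Azuma--Hoeffding inequality, applied as the permutations are revealed one value at a time, gives exponential concentration of $U_n(t)$ about its conditional mean.

It remains to show that this mean is $\rho^\pi(t)+o(1)$ uniformly. By compactness, it suffices to consider a convergent sequence of admissible measures, with limit $\bar\pi$. Explore the ball around a uniform vertex one half-edge at a time. After boundedly many steps, a half-edge with mark $x\in\supp\bar\pi^o$ is paired to one with mark $y$ with probability
\[
\frac{N_{xy}-O(1)}{\kappa n_x-O(1)}\longrightarrow\frac{\bar\pi(x,y)}{\bar\pi^o(x)}.
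\]
Its partner is uniform among the unexplored half-edges with mark $y$. If $\bar\pi(x,y)>0$, the partner therefore belongs to a new vertex with probability $1-O(1/n)$. So the mean converges to $\rho^{\bar\pi}(t)$, as required.

(3) Condition also on the mark of the partner of each half-edge. The pairing then splits into independent configuration models, one for each unordered pair $\{x,y\}$, which is bipartite if $x\ne y$. The graph is simple exactly when each of these is simple. An ordinary or bipartite configuration model with degrees at most $\kappa$ and sufficiently many edges is simple with probability bounded away from zero \cite{Bol,Jan}. \qed

\section{Proof of Lemma \ref{lem:K}}\label{app:K}

We first show that, for each $k>0$, the equation $K(y)=k$ has at most two solutions in $(1,\infty)$. Put $Q=q-1$ and $b=Q-k(q-2)$. The solutions are roots of
\[
P(y)=(Q+y+\dots+y^d)(y^{2d}+Q)-k\sigma(y)(2y^d+q-2)=\sum_{j=0}^{3d}p_jy^j,
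\]
whose coefficients are
\[
(p_0,\dots,p_{3d})=\big(Q^2,\ \underbrace{b,\dots,b}_{d-1},\ Q,\ \underbrace{-2k,\dots,-2k}_{d-1},\ Q,\ \underbrace{1,\dots,1}_{d}\big).
\]
Set $p_j=0$ for all other $j$. We use Descartes' rule of signs, which is also valid for power series within their interval of convergence \cite[Part V, Chapter 1]{PS}. If $b\ge0$, the coefficients have two sign changes and we are done. Suppose that $b<0$.

\emph{Case 1: $2k(d-1)\le Q$.} For $y>1$ we have $P(y)/(1-1/y)=\sum_{j\le3d}T_jy^j$, where $T_j=\sum_{i\ge j}p_i$. The $T_j$ are positive for $d\le j\le3d$, decrease as $j$ goes from $d$ down to $1$, and are constant for $j\le0$. So they have at most two sign changes.

\emph{Case 2: $2k(d-1)>Q$.} The polynomial $(1+y+\dots+y^{d-1})P(y)$ has coefficients $W_j=p_j+\dots+p_{j-d+1}$, and $W_j-W_{j-1}=p_j-p_{j-d}$. The sequence $W_j$ starts at $Q^2$ and is nonincreasing for $0\le j\le d$. It is affine for $d\le j\le2d-1$, and $W_{2d-1}=Q-2k(d-1)<0$. So it changes sign exactly once up to index $2d-1$. It is nondecreasing for $2d-1\le j\le3d-1$, and positive for $3d-1\le j\le4d-1$. In total there are two sign changes.

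The function $K$ is analytic and tends to infinity. If it had a local maximum in $(1,\infty)$, a slightly smaller value would be taken three times, so it has none. The last factor in \eqref{eq:K} has derivative zero at $y=1$, where the logarithmic derivative of $e^{\beta(y)}-1$ is $d/q-d/2<0$. Hence $K'(1)<0$, and the lemma follows. \qed

\section{Justification of Example \ref{ex:oscillate}}\label{app:example}

On $\Cn(4)$, every edge has marks $\{0,0\}$ or $\{1,2\}$. The number $m$ of nonzero marks is therefore even, with $m/2$ of each kind. In the pairing model, the probability that $\Cn(4)$ occurs with a given even $m$ is
\[
Z_m=\binom nm\binom m{m/2}\frac{2^m}{5^n}\,\frac{(2m)!\,(4n-4m-1)!!}{(4n-1)!!}.
\]
By Stirling's formula, $2^m\binom m{m/2}(2m)!\asymp(4m-1)!!$ uniformly in $m$. Hence
\[
Z_m\asymp5^{-n}\binom nm\binom{2n}{2m}\Big/\binom{4n}{4m}\le5^{-n}\Big/\binom nm,
\]
where we used $\binom{2i}{2j}\ge\binom ij^2$ twice. Thus $Z_0=5^{-n}$ and $\sum_{0<m<n}Z_m=O(5^{-n}/n)$, while $Z_n\asymp5^{-n}$ for even $n$. For odd $n$, the value $m=n$ is impossible. By Lemma \ref{lem:pairing}(3), requiring the graph to be simple changes $Z_0$ and $Z_n$ only by bounded factors. Both claims follow. \qed

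\end{document}
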